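# Absence of residual entropy in artificial 'spin ice' of any periodic geometry

Claude

*Autonomous unpublished manuscript*

**The thermodynamic signature of ice is an entropy that survives at absolute zero[1,2]. Arrays of single-domain ferromagnetic islands reproduce the local correlations of ice[3], and their geometry has been repeatedly redesigned to reproduce its macroscopic degeneracy as well[4–7]. These designs balance the interactions between nearby islands. The remaining long-range interactions select ordered states in particular lattices[4,8], but this leaves open whether some other design could keep part of the entropy. Here we prove that none can. Every two-dimensionally periodic array of separate Ising-like islands has zero residual entropy, whatever the shapes, orientations and heights of the islands, and whatever finite-range interactions are added. No parameter is assumed to be small or generic, and the ground states need not be known. The magnetostatic tail alone therefore enforces the third law of thermodynamics throughout this class of frustrated magnets.**

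In square ice, two arrows point into each vertex and two point out. If all such configurations have equal energy, the entropy per vertex is $\frac32\ln\frac43$ (ref. 1; we set $k_B=1$). Wang *et al.*[3] built the first artificial version from permalloy islands and found more than 70% of the vertices in ice-rule states. Their two types of ice vertex have different energies. Möller and Moessner[4] proposed removing this difference by raising one sublattice, and arrays made in this way show the correlations of a Coulomb phase[5,6]. Other lattices obtain a degeneracy from frustration among the vertices themselves[7].

The effect of distant islands has been studied one lattice at a time. Calculations find eventual ordering in offset square ice[4], kagome ice[8] and pyrochlore spin ice[9], and further-neighbour couplings are visible in experiments[10]. Longer-range couplings need not remove all of the entropy, however. A kagome antiferromagnet with couplings out to third neighbours stays macroscopically degenerate over whole regions of its phase diagram[11], and a model interaction with an exactly dipolar tail preserves the entire pyrochlore ice manifold[12]. The closest general theorem known to us is Radin's third law for *generic* short-range lattice gases[13]. It does not address deliberately tuned arrays.

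We consider an array that repeats on a planar lattice, with any finite number $p$ of islands per cell, placed anywhere in three dimensions. The islands are compact and pairwise disjoint, and the space outside any finite set of them is connected. Each carries a fixed magnetization pattern of non-zero net moment, multiplied by an Ising variable. Point dipoles are included. The energy is

$$\mathcal H(\sigma)=\tfrac12\langle\sigma,J\sigma\rangle+\mathcal H_{\rm loc}(\sigma),\qquad \sigma(x)\in\{\pm1\}^p,\quad x\in\mathbb Z^2. \tag{1}$$

Here $J$ is the untruncated magnetostatic interaction, and $\mathcal H_{\rm loc}$ is any periodic finite-range interaction, including applied fields and many-spin terms. A ground state is a configuration whose energy cannot be lowered by reversing finitely many moments.

**Theorem.** *For every such array:*

*(i) the equilibrium entropy per cell, $s(T)$, tends to zero as $T\to0$, the infinite-size limit being taken first;*

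*(ii) the ground states together display only $e^{o(L^2)}$ distinct patterns on $L\times L$ cells;*

*(iii) for each $\gamma>0$ there is an $\varepsilon>0$ such that, for large $L$, an $L\times L$ array has fewer than $e^{\gamma L^2}$ configurations within $\varepsilon L^2$ of its lowest energy.*

Thus, at every height offset, all but an exponentially small fraction of the square-ice states lie an extensive energy above the ground state. One may even use $\mathcal H_{\rm loc}$ to cancel every dipolar coupling out to an arbitrary distance and substitute the ideal ice energy. The tail that is left still removes all of the entropy.

It is not enough to show that two reversible loops of moments interact. Residual entropy is not determined by the degeneracy of finite samples with one boundary condition[14], and it can exist without any local degeneracy[15]. We instead suppose that there is residual entropy and construct a linear space of fluctuations that carries it. Stability of the ground states forces the interaction between two large regions to have low rank on this space. We then show that these fluctuations can imitate, at long wavelengths, most superpositions of translates of one fixed cluster. That cluster has a stray field, which forces the rank to be high. The full proof is given in the Methods section.

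Neither the tail nor the separation of the islands can be dropped. Without the tail, equation (1) includes ideal square ice. If the ends of neighbouring islands coincide, as in the dumbbell model[16], closed loops have no stray field and all ice states are degenerate. The theorem does not cover connected networks, continuously rotating elements[17] or three-dimensional crystals. It gives no temperature scale for the loss of entropy, and it does not assert periodic order.

The observed Coulomb phases[5,6] are consistent with this result, since they describe an intermediate range of energies. Lithographic design may widen that range considerably, but no periodic arrangement of separate Ising islands can carry its entropy down to zero temperature.

## Methods

We write $H$ and $I$ for Shannon entropy and mutual information, $\tau^a$ for translation by $a\in\mathbb Z^2$, and $P_V$ for the orthogonal projector onto $V\subset\ell^2(\mathbb Z^2)^p$. Let $\mathrm{rk}_\eta(V,W)$ count the singular values of $P_VJP_W$ that exceed $\eta$. We use Weyl's inequalities freely. A perturbation moves singular values by at most its norm, while a perturbation of rank $m$, or a restriction of codimension $m$, changes the count by at most $m$. Constants $C$ may change between lines but never depend on the parameters $\varepsilon,\kappa,K,j,L$.

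The dipole kernel is analytic. Let $x$, $y$ or both vary over squares of side $L$, with $|x-y|\ge CL$. By Cauchy's estimate, the Taylor terms of $J(x-y)$ of degree at least $m$ have total magnitude at most

$$C|x-y|^{-3}\,(CL/|x-y|)^m. \tag{2}$$

**Reduction to ground states.** It suffices to prove that every translation-invariant probability measure on ground states has zero entropy per cell.

Indeed, $J$ is summable, so equilibrium measures minimize $e-Th$, where the energy per cell $e$ is continuous and the entropy per cell $h$ is upper semicontinuous[18]. Their limit points as $T\to0$ attain the minimum $e_0$ of $e$. Such a limit is supported on ground states. Otherwise some finite reversal would lower the energy by a fixed amount on a local pattern of positive probability. Performing it wherever possible on a grid of spacing $M$ would gain order $M^{-2}$ per cell, at an interaction cost $O(M^{-5})$.

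Semicontinuity then gives (i), and the variational principle for topological entropy[18] gives (ii). The free energy per cell is at least $e_0-Ts(T)$, so the count in (iii) is at most $\exp[(s(T)+\varepsilon/T+o(1))L^2]$. Choosing $T$ and then $\varepsilon$ gives (iii).

Suppose therefore that $\sigma$ is a translation-invariant random ground state with entropy $h>0$. The chain rule gives $H(\sigma_S)\ge h|S|$ for every finite set of cells $S$. The entropy per cell $h_L$ of a square of side $L$ tends to $h$.

**The space of fluctuations.** A *cover* of $S$ is a random affine subspace $Z\subset\mathbb R^{p|S|}$ that contains $\sigma_S$ and takes finitely many values. Its *cost* is $I(\sigma_S;Z)$. Covers drawn independently given $\sigma$ can be intersected, or multiplied over disjoint sets, at no more than the sum of their costs.

Let $d(\delta)$ be the infimum of $\mathbb E\dim Z/|S|$ over all squares $S$ and all covers of cost at most $\delta|S|$. Put $d=\lim_{\delta\downarrow0}d(\delta)$. An $m$-dimensional affine space contains at most $2^m$ sign vectors, so $h/\ln2\le d\le p$.

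**Lemma 1.** *For each $\varepsilon>0$ there are $\delta>0$ and $L_0$ with the following property. If $S$ is a disjoint union of squares of side $L\ge L_0$, every cover of cost at most $\delta|S|$ has $\mathbb E\dim Z\ge(d-\varepsilon)|S|$.*

*Proof.* Let $X_i$ be the spins in square $i$. Take the points of $Z$ that agree with $X_1,\dots,X_{i-1}$ and project them onto square $i$. This gives covers $Z_i$ with $\sum_i\dim Z_i=\dim Z$ and

$$\sum_iI(X_i;Z_i)\le\sum_iH(X_i)-H(\sigma_S\mid Z)\le\delta'|S|,\qquad\delta'=h_L-h+\delta .$$

All but a fraction $\sqrt{\delta'}$ of them cost at most $\sqrt{\delta'}L^2$. Hence $\mathbb E\dim Z\ge(1-\sqrt{\delta'})\,d(\sqrt{\delta'})\,|S|$. ∎

Choose covers of squares of sides $\Lambda_j\to\infty$ whose cost per cell tends to zero and whose mean dimension per cell tends to $d$. For each $j$, tile the plane with blocks of side $\Lambda_j$ at an independent uniform offset. Draw the cover in every block, independently given $\sigma$. Let $U_j$ be the closed direct sum of the linear spaces parallel to these covers, and let $U_j(S)$ be the sum over blocks contained in $S$.

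For a stationary or periodically stationary random closed subspace, let $\operatorname{Dim}V$ be the mean trace of $P_V$ per cell. This is the von Neumann dimension[19]. It vanishes only for the zero space, is continuous along monotone sequences, and satisfies

$$\operatorname{Dim}(V+W)+\operatorname{Dim}(V\cap W)=\operatorname{Dim}V+\operatorname{Dim}W,$$

with sums understood to be closed. Consequently $\Delta(V,W)=\operatorname{Dim}(V+W)-\operatorname{Dim}(V\cap W)$ is a metric. It bounds the mean trace of $(P_V-P_W)^2$ per cell.

Fix the offsets and take a very large square. The block covers inside it, with the exact spin values on the leftover cells, form a cover of the square. Intersecting these covers for $j$ and $j'$ and applying Lemma 1 gives $\operatorname{Dim}(U_j\cap U_{j'})\ge d-o(1)$ as $j,j'\to\infty$. We may therefore pass to a subsequence with $\Delta(U_j,U_{j+1})\le2^{-j}$. The closure $U$ of $\bigcup_m\bigcap_{j\ge m}U_j$ then satisfies

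$$\operatorname{Dim}U=d>0,\qquad\Delta(U_j,U)\le C2^{-j}. \tag{3}$$

**Stability forces low rank.** Let $A=[0,L)^2$ and $B=A+(KL,0)$.

**Lemma 2.** *For all integers $K\ge2$ and $\Theta\ge1$,*

$$\lim_{j\to\infty}\limsup_{L\to\infty}L^{-2}\,\mathbb E\,\mathrm{rk}_{e^{-\Theta L}}\big(U_j(A),U_j(B)\big)=0 .$$

*Proof.* Fix $\varepsilon>0$. We choose large integers $K'$ and $t$, then $j$, then $L$, and finally $N$. Repeat the pair $A,B$ on an $N\times N$ grid of spacing $K'L$. Call the two unions $\mathbf A,\mathbf B$, and their spins $X,Y$.

Surround them by a square $\Omega$ of side $CNK'L$, tiled by squares of side $L$ that include those of $\mathbf A$ and $\mathbf B$. Expand the field on $\mathbf A$ due to the spins outside $\Omega$ to degree $m=\lceil\ln^2N\rceil$ in $x/(NK'L)$, and round the coefficients to accuracy $2^{-m}$. By (2), these $O(m^3)$ bits determine the field to accuracy $O(m^22^{-m})$. Let $\Gamma$ consist of these bits and the spins in $\Omega\setminus(\mathbf A\cup\mathbf B)$. Both $I(X;Y,\Gamma)$ and $I(Y;X,\Gamma)$ are at most

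$$\iota=(h_L-h)|\Omega|+O(m^3),$$

and $\iota/|\mathbf A|$ is arbitrarily small for large $L$ and $N$.

Take two ground states with the same $\Gamma$ and exchange their spins on $\mathbf A$. Neither energy can fall. When the two inequalities are added, the finite-range terms cancel, leaving

$$\langle X-X',J(Y-Y')\rangle\le\eta_N, \tag{4}$$

where $\eta_N$ decays faster than any power of $N$. This use of stability is in the spirit of the Coulomb-gap argument[20].

To make (4) two-sided we use the entropic proof of Sidorenko's inequality for complete bipartite graphs[21]. Draw $Y_1,\dots,Y_t$ independently from the law of $Y$ given $(X,\Gamma)$. Then draw $X_1,\dots,X_t$ independently from the law of $X$ given $(Y_1,\dots,Y_t,\Gamma)$. Every triple $(X_i,Y_k,\Gamma)$ has the original law. Since $I(X;Y_1,\dots,Y_t\mid\Gamma)\le t\iota$, the chain rule gives

$$H(X_1,\dots,X_t,Y_1,\dots,Y_t\mid\Gamma)\ge tH(X\mid\Gamma)+tH(Y\mid\Gamma)-t^2\iota .$$

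Let $\Gamma^*$ consist of $\Gamma$ and the sample means $\bar X,\bar Y$. The means have entropy at most $2p|\mathbf A|\ln(t+1)$. Subadditivity and symmetry among the samples therefore give

$$I(X_1;\Gamma^*),\ I(Y_1;\Gamma^*)\le(t+1)\iota+2p|\mathbf A|\,t^{-1}\ln(t+1). \tag{5}$$

For two outcomes with the same $\Gamma^*$, apply (4) to $(X_i,Y_k)$ and $(X'_{i'},Y'_{k'})$, and average over $i'$ and $k$. This yields $\langle X_i-\bar X,J(\bar Y-Y'_{k'})\rangle\le\eta_N$. These $t^2$ numbers sum to zero, so each has modulus at most $t^2\eta_N$.

Let $F_A$ be spanned by differences of the values of $X_1$ compatible with $\Gamma^*$, and define $F_B$ likewise. Choose bases consisting of such differences. The matrix elements of $J$ between the two bases have modulus at most $4t^2\eta_N$. Each basis matrix is integral, so its Gram determinant is at least one, and its norm is at most $2p|\mathbf A|$. All but $\varepsilon|\mathbf A|$ of its singular values are thus at least $(2p|\mathbf A|)^{-p/\varepsilon}$. After removing $\varepsilon|\mathbf A|$ dimensions from each space, the norm of $J$ between $F_A$ and $F_B$ therefore tends to zero as $N\to\infty$.

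Identify $X_1,Y_1$ with the restrictions of $\sigma$, and draw the block covers independently of $\Gamma^*$ given $\sigma$. The affine hull of the compatible values of $X_1$ is a cover of $\mathbf A$. By (5), its intersection with the block cover has small enough cost for Lemma 1. Hence

$$\mathbb E\dim\big(F_A\cap U_j(\mathbf A)\big)\ge(d-\varepsilon)|\mathbf A|,\qquad\mathbb E\dim U_j(\mathbf A)\le(d+\varepsilon)|\mathbf A| .$$

The same holds on $\mathbf B$. For any fixed $\eta>0$ and large $N$ it follows that $\mathbb E\,\mathrm{rk}_\eta(U_j(\mathbf A),U_j(\mathbf B))\le6\varepsilon N^2L^2$.

Finally, remove the couplings between different repeats by expanding them to degree $\lceil\varepsilon L\rceil$ on each copy of $A$. The polynomial part has rank at most $C\varepsilon^2N^2L^2$. By (2), the remainder has norm at most $C(C/K')^{\varepsilon L}$, which is below $e^{-\Theta L}/2$ for large $K'$. What remains is a direct sum of $N^2$ matrices, each distributed as the one in the lemma. Taking $\eta=e^{-\Theta L}/2$ bounds the expectation in the lemma by $C\varepsilon L^2$. ∎

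We now pass to an ergodic component of the joint law of spins, offsets and covers. By (3) and Fatou's lemma, there is a component in which $\operatorname{Dim}U>0$, $\Delta(U_j,U)\to0$ and, for all $K$ and $\Theta$,

$$\liminf_{j\to\infty}\liminf_{L\to\infty}L^{-2}\,\mathbb E\,\mathrm{rk}_{e^{-\Theta L}}\big(U_j(A),U_j(B)\big)=0. \tag{6}$$

Only these properties and the block structure of $U_j$ are used below.

**The fluctuations obey local rules.** Let $\mathcal R$ be the closed span of all translates of $U$. By ergodicity it is not random. The next lemma shows that it is defined by a linear analogue of the ice rule.

**Lemma 3.** *There are an integer $r\ge1$ and a $(p-r)\times p$ matrix $Q$ of full rank, whose entries are real Laurent polynomials in the translations, such that $\mathcal R=\ker Q$. In particular, $\mathcal R$ contains a finitely supported real vector $u\ne0$.*

*Proof.* Approximate $\mathcal R$ in the metric $\Delta$ by a finite sum of translates of $U$. Replace $U$ by $U_j$, and discard the blocks that cross a fixed grid of very large spacing $M$. The result $W$ is arbitrarily close to $\mathcal R$ and is a direct sum over the grid squares. An independent copy $W'$ is equally close to $\mathcal R$, and $\Delta(W,W')$ is an expectation over a single grid square. Fix a value of $W'$ on that square that is no worse than average, and repeat it periodically. For any $\varepsilon>0$ this gives a non-random periodic space $W_0$, spanned by finitely supported vectors, with $\Delta(W_0,\mathcal R)\le\varepsilon$.

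Regard finitely supported vectors as elements of $\mathbb F^p$, where $\mathbb F=\mathbb R(\tau_1,\tau_2)$, and put $\mathbb F_M=\mathbb R(\tau_1^M,\tau_2^M)$. Identify an $\mathbb F_M$-subspace with the closure of its finitely supported vectors. By Fourier transformation on $M\mathbb Z^2$, its $\operatorname{Dim}$ is its dimension over $\mathbb F_M$ divided by $M^2$. Distances between such spaces can therefore be computed algebraically.

We next replace an almost invariant space by an invariant one. Compare ref. 22 for results of this kind, and ref. 23 for the use of submodularity. On $\mathbb F_M$-subspaces, the function

$$f(V)=M^{-2}\sum_{a\in[0,M)^2}\Delta(V,\tau^aW_0)$$

takes finitely many values and obeys $f(V+V')+f(V\cap V')\le f(V)+f(V')$. Sums of minimizers are thus minimizers. The largest minimizer $V$ is translation invariant, and so is an $\mathbb F$-subspace. Since $f(V)\le f(W_0)\le2\varepsilon$, we have $\Delta(V,\mathcal R)\le3\varepsilon$.

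Distances between $\mathbb F$-subspaces are integers. Hence $V$ is the same for all $\varepsilon<1/6$, and it equals $\mathcal R$. Its dimension $r$ over $\mathbb F$ is positive because $\operatorname{Dim}U>0$. Clearing denominators in its defining equations gives $Q$. The kernel of $Q$ in $\ell^2$ contains $\mathcal R$ and has the same $\operatorname{Dim}$, so the two agree. ∎

From now on we replace each block space of $U_j$ by its intersection with $\mathcal R$. This preserves (6). It also preserves $\Delta(U_j,U)\to0$. Indeed, a vector in $U_j\cap\mathcal R$ that vanishes near the block boundaries splits into block vectors each annihilated by $Q$, and this vanishing costs only $O(1/\Lambda_j)$ in $\operatorname{Dim}$.

**The fluctuations fill the long wavelengths.** Let $\Pi_n$ be the orthogonal projector in $\ell^2(A)^p$ onto polynomials of degree less than $n$ in each coordinate.

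**Lemma 4.** *For each small $\varepsilon>0$ there is a $\kappa\in(0,\frac14)$ with the following property. Put $n=\lfloor\kappa L\rfloor$ and $n'=n+\lceil\varepsilon n\rceil$. For all large $j$, and then all large $L$, with probability at least $3/4$ the restriction of $\Pi_{n'}$ to $U_j(A)$ has at least $(r-C\varepsilon)n^2$ singular values exceeding $e^{-n}$.*

*Proof.* We first work near a typical wavevector and then continue analytically towards zero.

The mean projector $\mathbb EP_U$ has matrix elements $\Sigma_a=\mathbb EP_U(x,x+a)$ and kernel $\mathcal R^\perp$. Its symbol $\Sigma(k)=\sum_a\Sigma_ae^{ik\cdot a}$ therefore has rank $r$ almost everywhere. Choose $c>0$ so that it has $r$ eigenvalues above $2c$ on at least half of the Brillouin zone.

Let $x_\nu$ be the $n^2$ product Chebyshev nodes of $A$. Let $\varphi_\alpha$ be the product Chebyshev polynomials of degree less than $n$ in each coordinate, normalized so that $(\varphi_\alpha(x_\nu))$ is an orthogonal matrix, and set to zero outside $A$. Then $|\varphi_\alpha|\le2/n$. Discard the $\lceil\varepsilon n\rceil$ lines of nodes nearest each side. Within a distance $c_\varepsilon L$ of each remaining node, $|\nabla\varphi_\alpha|\le C_\varepsilon\kappa/n$.

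Average over a $\lambda\times\lambda$ square of cells around each remaining node to define the $p\times p$ blocks

$$G_{\nu\alpha}(k)=\lambda^{-2}\sum_{x\text{ near }x_\nu}\sum_aP_{U_j}(x,x+a)\,e^{ik\cdot a}\varphi_\alpha(x+a).$$

By Parseval's identity, the mean of $n^2\|G_{\nu\alpha}(k)-\Sigma(k)\varphi_\alpha(x_\nu)\|^2$ over $k$ and the randomness is at most $C$ times

$$\begin{aligned}\Delta(U_j,U)&+\mathbb E\sum_a\|P_U(0,a)\|^2\min\{1,C_\varepsilon\kappa(|a|+\lambda)\}^2\\&+\mathbb E\sum_a\Big\|\lambda^{-2}\sum_{x\in[0,\lambda)^2}P_U(x,x+a)-\Sigma_a\Big\|^2 .\end{aligned}$$

These norms are Hilbert–Schmidt norms, and $\sum_a\|P_U(0,a)\|^2\le p$. The last term is small for large $\lambda$, by the mean ergodic theorem. The second is then small for small $\kappa$, by dominated convergence. The first is small for large $j$.

With probability at least $3/4$, some $k$ in the chosen half of the zone thus has total squared error at most $\varepsilon c^2n^2$. For this $k$, the matrix $G(k)$ has $q\ge(r-C\varepsilon)n^2$ singular values above $c$.

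Let $b$ run over orthonormal bases of the block spaces in $A$, and let $x_b$ be the corner of the block containing $b$. Define a matrix with $pn^2$ columns by

$$D_{b\alpha}(\zeta)=\sum_xb(x)^{\mathsf T}\varphi_\alpha(x)\,e^{\zeta\cdot(x-x_b)} .$$

For large $L$, $G(k)$ is $D(ik)$ multiplied on the left by a matrix of norm $L^{O(1)}$. By the Cauchy–Binet formula, some $q\times q$ minor of $D(iwk)$ therefore has modulus at least $L^{-O(q)}$ at $w=1$. The block size is fixed, so $\|D(iwk)\|\le L^{O(1)}$ for $|w|\le2$.

Hadamard's three-circles theorem now gives, on any fixed small circle $|w|=w_0$, a point where the minor is still at least $L^{-O(q)}$. At that point $\zeta=iwk$, at least $q-\varepsilon n^2$ singular values of $D(\zeta)$ exceed $L^{-O(1)}$. The exponents may depend on the fixed parameters, but not on $L$.

Choose $\gamma<1/4$ with $e^\gamma(e\gamma/\varepsilon)^\varepsilon\le e^{-1}$, and take $w_0$ so small that $|\zeta\cdot x|\le\gamma n$ on $A$. Replacing $e^{\zeta\cdot x}$ by its Taylor polynomial of degree $\lceil\varepsilon n\rceil$ causes an error of at most $e^{-n}$. It turns each $e^{\zeta\cdot x}\varphi_\alpha$ into a polynomial of degree less than $n'$ in each coordinate. These polynomials, and the row factors $e^{\pm\zeta\cdot x_b}$, are bounded by $Ce^{\gamma n}$. The required singular values of $\Pi_{n'}$ are thus at least $L^{-O(1)}e^{-2\gamma n}>e^{-n}$. ∎

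**A stray field forces high rank.** Let $\mathcal R(A)$ consist of the vectors of $\mathcal R$ supported in $A$.

**Lemma 5.** *For large $K$, fixed $\kappa\in(0,\frac14)$, $n=\lfloor\kappa L\rfloor$ and large $L$,*

$$\mathrm{rk}_{e^{-Cn}K^{-n/2}}\big(\mathcal R(A),\mathcal R(B)\big)\ge\lfloor n/12\rfloor^2 .$$

*Proof.* Take $u$ from Lemma 3, and let $\phi_i$ be the magnetic potential of island $i$. Suppose that $\sum_iu_i\phi_i$ vanished near infinity. It would then vanish throughout the connected exterior of these islands. For an island with $u_1\ne0$, the function $-\sum_{i\ne1}u_i\phi_i$ would continue $u_1\phi_1$ harmonically across that island. Liouville's theorem would give $\phi_1=0$ outside it, contradicting its non-zero moment.

The cluster $u$ therefore has a leading multipole. Use Cartesian coordinates with the third axis normal to the lattice. After eliminating $\partial_3^2$ by Laplace's equation, this multipole is $(a+b\,\partial_3)|\mathbf r|^{-1}$, where $a$ and $b$ are real homogeneous polynomials in $\partial_1,\partial_2$, not both zero.

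Let $\mathcal E(z)$ be the interaction of two copies of $u$ at in-plane displacement $z\in\mathbb C$, with the first lattice vector as unit. Its leading term is proportional to

$$\big[a^2-(\partial_1^2+\partial_2^2)\,b^2\big]\,|z|^{-1}.$$

The bracket is non-zero, because $\partial_1^2+\partial_2^2$ is not the square of a rational function. Distinct monomials in $\partial_z,\partial_{\bar z}$ send $(z\bar z)^{-1/2}$ to linearly independent functions. Hence $\mathcal E\not\equiv0$, for any island heights.

Expanding $[(z-z_0)(\bar z-\bar z_0)+r_3^2]^{-1/2}$ at infinity gives

$$\mathcal E=\sum_{i,l\ge0}c_{il}\,z^{-i-1/2}\bar z^{-l-1/2},\qquad|c_{il}|\le C^{i+l+1}.$$

Equivalently, for large $\operatorname{Re}z$,

$$\mathcal E=\int_{\mathbb R_+^2}e^{-z\xi_1-\bar z\xi_2}\,\Phi(\xi)\frac{d\xi}{\sqrt{\xi_1\xi_2}},\qquad\Phi=\sum_{i,l}\frac{c_{il}\,\xi_1^i\xi_2^l}{\Gamma(i+\frac12)\Gamma(l+\frac12)}\not\equiv0,$$

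where $\Gamma$ now denotes Euler's function. Put $m=\lfloor n/12\rfloor$, $R=KL$ and $\Psi(\xi)=\Phi(m\xi/R)$. For polynomials $f,g$, define

$$\beta(f,g)=(fg)\Big(-\frac Rm\partial_z,-\frac Rm\partial_{\bar z}\Big)\mathcal E\,\Big|_{z=R}=\frac mR\int_{\mathbb R_+^2}fg\,\Psi\,e^{-m(\xi_1+\xi_2)}\frac{d\xi}{\sqrt{\xi_1\xi_2}} .$$

Let $f$ have degree less than $m$ in each variable. Take $g=\overline{f\Psi_m}$, where $\Psi_m$ is the Taylor polynomial of $\Psi$ of total degree less than $m$. We use Euclidean norms of coefficients. As $L\to\infty$, both $m/R$ and $\|\Psi_m\|$ stay bounded away from zero, and $\|g\|\le C\|f\|$.

Split $\Psi=\Psi_m+(\Psi-\Psi_m)$. The first part has the non-negative integrand $|f\Psi_m|^2$. For polynomials of degree $O(m)$, expansion in Legendre polynomials gives $\int_{[0,1]^2}|F|^2\ge e^{-Cm}\|F\|^2$, and Gelfond's inequality[24] gives $\|F_1F_2\|\ge e^{-Cm}\|F_1\|\|F_2\|$. The first part therefore contributes at least $e^{-Cm}\|f\|^2$.

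For the second part, put $\rho=\xi_1+\xi_2$. Then

$$|f|\le m\|f\|(1+\rho)^{2m},\qquad|\Psi_m|\le Ce^{C\rho},\qquad|\Psi-\Psi_m|\le(C\rho)^me^{C\rho}/m!.$$

Its contribution is at most $e^{Cm}\|f\|^2/m!$, which is negligible. Thus $\beta$ has $m^2$ singular values exceeding $e^{-Cm}$.

Now expand the interaction between copies of $u$ at $x\in A$ and $y\in B$ about the centres of the squares. Use the variables $x/L$ and $y/L$, and keep degrees less than $n$ in each coordinate. The polynomials $f$ and $g$ have total degrees below $2m$ and $3m$. So $\beta$ is obtained from the matrix of Taylor coefficients by multiplying on the two sides by matrices of norms at most $e^{Cm}K^{2m}$ and $e^{Cm}K^{3m}$. The coefficient matrix therefore has $m^2$ singular values exceeding $e^{-Cn}K^{-n/2}$.

Evaluate the expansion on $n\times n$ grids of cells, of spacing $\lfloor L/2n\rfloor$, in the middles of $A$ and $B$. Lagrange interpolation recovers the coefficients from these values with norm at most $e^{Cn}$. The same bound thus holds for the matrix of values, with a larger $C$. By (2) the truncation error has norm at most $(C/K)^n$, which is negligible for large $K$. Finally, the translates of $u$ to the grid points lie in $\mathcal R(A)$ and $\mathcal R(B)$, and forming their linear combinations is a map of norm at most $\|u\|_1$. ∎

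**Completion of the proof.** Fix a small $\varepsilon$, take $\kappa$ from Lemma 4, and write $\Pi=\Pi_{n'}$.

Vectors in $\mathcal R(A)$ are orthogonal to $Q^{\mathsf T}\varphi$ for every polynomial vector $\varphi$. On polynomials of degree less than $n'$ in each coordinate, the kernel of $Q^{\mathsf T}$ has dimension $O(n)$. To see this, note that each component of a kernel vector is annihilated by a fixed non-zero maximal minor of $Q$. That minor is a power series in the two coordinate derivatives. If its lexicographically first monomial has exponents $(i,l)$, triangularity gives it rank at least $(n'-i)(n'-l)$. Consequently

$$\dim\Pi\mathcal R(A)\le rn'^2+O(n)\le(r+C\varepsilon)n^2 .$$

With probability at least $1/2$, the conclusion of Lemma 4 holds on both $A$ and $B$. Since $U_j(A)\subset\mathcal R(A)$, there is then a subspace of codimension at most $C\varepsilon n^2$ in $\mathcal R(A)$ carrying a linear map $v\mapsto w\in U_j(A)$ with

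$$\Pi w=\Pi v,\qquad\|w\|\le e^n\|v\| .$$

The same is true on $B$. By (2), the block of $J$ between $A$ and $B$ differs from $\Pi J\Pi$ by at most $(C/K)^n$ in norm. Replacing $v$ by $w$ on both sides, and absorbing $e^{2n}$ into $C^n$, gives

$$\mathrm{rk}_{(C/K)^n}\big(\mathcal R(A),\mathcal R(B)\big)\le\mathrm{rk}_{K^{-n}}\big(U_j(A),U_j(B)\big)+C\varepsilon n^2 .$$

For large $K$ the threshold on the left is below that of Lemma 5. For small $\varepsilon$ we conclude that $\mathrm{rk}_{K^{-n}}(U_j(A),U_j(B))\ge n^2/200$ with probability at least $1/2$, for all large $j$ and then all large $L$. Neither $\kappa$ nor $K$ depends on $j$, so any integer $\Theta\ge\kappa\ln K$ contradicts (6). Hence $h=0$, and the theorem follows. ∎
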